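\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}
\title[The figure-eight knot at every complex parameter]
{The generalized volume conjecture for the figure-eight knot at every complex parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, for every complex number $\xi$, the exponential growth rate of the $N$-dimensional colored Jones polynomial of the figure-eight knot evaluated at $\exp(\xi/N)$.
Off the imaginary axis we find the leading term, which has the form predicted by the generalized volume conjecture, and the curves along which the dominant representation changes.
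On the imaginary axis we obtain the volumes of the hyperbolic cone manifolds for all cone angles less than $2\pi/3$.
As consequences we find the limit distribution of the zeros near $q=1$, and we show that the Mahler measure tends to infinity.
\end{abstract}
\maketitle

\section{Introduction}
We write $J_N(K;q)$ for the $N$-dimensional colored Jones polynomial of a knot $K$, with value $1$ on the unknot, and $i$ for $\sqrt{-1}$.
The volume conjecture \cite{K,MM} concerns its growth at $q=e^{2\pi i/N}$.
S.~Gukov \cite{Gu} proposed to replace $2\pi i$ with a complex number $\xi$.
The generalized volume conjecture predicts that the growth rate of $J_N(K;e^{\xi/N})$ is then a Chern--Simons invariant of an $SL(2;\C)$-representation of the knot group, and that the constant factor is given by the Reidemeister torsion \cite{GM}.
For small $\xi$, however, the sequence converges to the inverse of the Alexander polynomial \cite{GL2}.
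So the problem is to decide, for each $\xi$, whether the sequence grows and which representation it selects.
K.~Hikami and H.~Murakami did this for torus knots \cite{HM1,HM2}.
As far as we know, it has remained open for every hyperbolic knot.

The case most studied is the figure-eight knot $E$.
Put $\kappa:=\log\bigl((3+\sqrt5)/2\bigr)$, so that $e^\kappa$ is a zero of its Alexander polynomial $\Delta(x)=-x+3-x^{-1}$.
Murakami treated real $\xi$ and $\xi=2\pi ir$ with $5/6<r<7/6$ in \cite{M1}, a neighborhood of $0$ in \cite{M2}, and, with Y.~Yokota, the growth rate near $2\pi i$ in \cite{MY}.
Hikami and Murakami \cite{HM1} found growth of order $N^{2/3}$ at $\xi=\kappa$.
The leading term on the half-lines $\xi=u+2p\pi i$, with $u>0$ and $p$ a positive integer, was obtained in \cite{M3,M4,M5,M6}.
The most recent work \cite{M7} deals with complex $\xi$ of small imaginary part.
These results leave out most of the plane.
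Predictions based on the Stokes phenomenon were made in \cite{Wi,GGMW}.

Here we solve the problem for $E$.
From now on $J_N(q):=J_N(E;q)$.
This polynomial has integer coefficients and is invariant under $q\mapsto q^{-1}$, so we may assume that $\xi$ lies in the closed first quadrant.
We always write
\begin{equation*}
  \xi=u+2p\pi i,\qquad p\in\Z,\quad 0\le\Im u<2\pi .
\end{equation*}
Let $\Omega$ be the half-plane $\Re z>0$ with the \emph{slits} $(0,\kappa]+2\pi i\Z$ removed.
We call the points of $\kappa+2\pi i\Z$ the \emph{tips}.
Define holomorphic functions on $\Omega$ by
\begin{equation*}
  \cosh\varphi(z)=\cosh z-\frac12,\qquad
  l(z):=4\sinh^2\frac{z+\varphi(z)}{2},\qquad
  S(z):=\int_\kappa^z\log l(v)\,dv,
\end{equation*}
where $\varphi$, $\log l$ and $\sqrt{\sinh\varphi}$ are positive on $(\kappa,\infty)$.
On a slit we take limits from above unless we say otherwise.
Here $l(z)$ is an eigenvalue of the longitude in a non-abelian representation whose meridian has the eigenvalue $e^{z/2}$.
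The function $S$ is the Chern--Simons potential, and $1/\sinh\varphi$ is the adjoint Reidemeister torsion up to sign (see \cite{M3}).

\begin{thm}\label{thm:off}
Suppose that $\Re\xi>0$, $\Im\xi>0$ and $u\ne\kappa$.
Put
\begin{equation*}
  T_N:=\frac{1}{2\sinh(u/2)\sqrt{\sinh\varphi(u)}}\sqrt{\frac{\pi N}{\xi}},
\end{equation*}
the last square root being the principal one.
If $p=0$, then
\begin{equation*}
  J_N\bigl(e^{\xi/N}\bigr)
  =\frac{1+o(1)}{\Delta(e^\xi)}+\bigl(1+o(1)\bigr)T_N\,e^{NS(\xi)/\xi}
\end{equation*}
as $N\to\infty$.
If $p\ge1$, then
\begin{equation*}
  J_N\bigl(e^{\xi/N}\bigr)
  =T_N\,e^{4p^2\pi^2N/\xi}
  \Bigl(\bigl(1+o(1)\bigr)e^{NS(u)/\xi}+\bigl(i+o(1)\bigr)e^{-NS(u)/\xi}\Bigr).
\end{equation*}
\end{thm}

For $0\le\theta<2\pi/3$ put
\begin{equation*}
  V(\theta):=\int_\theta^{2\pi/3}\arccosh(1+\cos v-\cos2v)\,dv,
\end{equation*}
and put $V(\theta):=0$ for $2\pi/3\le\theta\le\pi$.
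In the first range $V(\theta)$ is the volume of the hyperbolic cone manifold with cone angle $\theta$ along $E$ \cite{MR}.

\begin{thm}\label{thm:axis}
Let $m$ be a positive integer and $r$ a real number with $0<|r-m|<1/3$.
Put $\theta:=2\pi|r-m|$ and $\psi:=\arccos(\cos\theta-1/2)$.
Then there is $\delta>0$ such that
\begin{multline*}
  \bigl|J_N\bigl(e^{2\pi ir/N}\bigr)\bigr|\,e^{-NV(\theta)/(2\pi r)}
  \\
  =\bigl(1+o(1)\bigr)
  \frac{\bigl|\sin(m\pi N/r)\,J_m\bigl(e^{2\pi iN/r}\bigr)\bigr|}{\sin(\theta/2)}
  \sqrt{\frac{N}{2r\sin\psi}}+O\bigl(e^{-\delta N}\bigr).
\end{multline*}
\end{thm}

The function $S$ extends continuously to the imaginary axis.
Put $H(0):=0$ and
\begin{equation*}
  H(\xi):=
  \begin{cases}
    \max\bigl\{0,\Re\bigl(S(\xi)/\xi\bigr)\bigr\}&\text{if $p=0$},\\
    \Re\bigl(4p^2\pi^2/\xi\bigr)+\bigl|\Re\bigl(S(u)/\xi\bigr)\bigr|&\text{if $p\ge1$},
  \end{cases}
\end{equation*}
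and extend $H$ to $\C$ by $H(-\xi)=H(\overline\xi)=H(\xi)$.

\begin{thm}\label{thm:rate}
For every $\xi\in\C$ we have
\begin{equation}\label{eq:rate}
  \limsup_{N\to\infty}\frac1N\log\max\bigl\{1,\bigl|J_N\bigl(e^{\xi/N}\bigr)\bigr|\bigr\}=H(\xi).
\end{equation}
The zeros of the entire function $\xi\mapsto J_N(e^{\xi/N})$, each given mass $1/N$, converge to the measure $\nabla^2H/(2\pi)$ in the sense of distributions.
Moreover the Mahler measure of $J_N$ tends to infinity.
\end{thm}

\begin{rem}\label{rem:intro}
We point out some consequences.
\begin{itemize}
\item
In the open first quadrant the sequence converges exactly when $p=0$ and $\Re(S(\xi)/\xi)<0$.
It grows like $N^{1/2}$ on the arc that bounds this region, and exponentially, in the sense of \eqref{eq:rate}, everywhere else.
\item
For $\xi$ near $2\pi i$ with $\Re\xi>0$ only one term of Theorem~\ref{thm:off} survives.
This extends the formula of \cite{GM,M3} from real to complex deformations.
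\item
For almost every $r$ in Theorem~\ref{thm:axis} the upper limit in \eqref{eq:rate} is a limit.
It is not a limit when $r$ is rational, nor for a residual set of irrational $r$.
\end{itemize}
\end{rem}

We start from the method of \cite{HM1}.
When the ratio of consecutive terms of Habiro's sum is real, one can discard everything outside a neighborhood of one critical point and apply Laplace's method.
We find that, after a change of contour, the estimates again reduce to a real function on the lines $\Im\xi\in\pi+2\pi\Z$.
We then fix $q$ and vary the color.
The recursion for $J_n$ has one growing and one decaying solution between two such lines, so the values on the lines determine everything between them.
Thus no path of steepest descent is needed for a general $\xi$.

Several other ingredients are borrowed.
Contour integrals of the quantum dilogarithm were used for $E$ in \cite{K,AH,M3}.
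The division of the sum into blocks, whose weights form a colored Jones polynomial in a dual variable, appears in \cite{BD,M4}.
The recursion is a form of the one in \cite{GL1}, and its use for asymptotics was proposed in \cite{GG}.
For cone angles at another family of roots of unity see \cite{WY}.

\section{Parameters off the imaginary axis}\label{sec:off}
This section contains the proof of Theorem~\ref{thm:off}.

Fix $\xi$; all constants may depend on it.
Put $\hbar:=\xi/N$, $q:=e^\hbar$, $\{j\}:=2\sinh(j\hbar/2)$, and $1/\xi=\alpha-i\beta$, so that $\alpha,\beta>0$.
The formula of K.~Habiro and T.~Le \cite{Ha} reads
\begin{equation}\label{eq:Habiro}
  Z_n:=\{n\}J_n(q)=\sum_{k\ge0}b_k,\qquad b_k:=\prod_{j=n-k}^{n+k}\{j\}.
\end{equation}
Note that $b_k=(2\cosh n\hbar-2\cosh k\hbar)b_{k-1}$ and that $b_k=0$ for $k\ge n$.

For $a>0$ define $s_0>a$ by $\cosh s_0=\cosh a+1/2$, and for real $s$ put
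\begin{equation*}
  L(s):=\int_{a-s}^{a+s}\log\Bigl|2\sinh\frac v2\Bigr|\,dv
  =\int_0^s\log|2\cosh a-2\cosh v|\,dv .
\end{equation*}
Since $|2\sinh(v/2)|\ge|v|$, the integral of $\log|2\sinh(v/2)|$ over any interval is at least $-2$.
Hence
\begin{equation}\label{eq:four}
  L(s)\le L(s_0)+4\quad\text{for $s\le s_0$},\qquad\text{and in particular}\quad L(s_0)\ge-4 .
\end{equation}

\begin{lem}\label{lem:S}
The following hold.
\begin{enumerate}
\item
$|l|>1$ on $\Omega$, and $l\ne\pm1$ on the slits except at the tips.
\item
If $z=v+2m\pi i$ with $m\in\Z$, then $S(z)=S(v)+4m\pi iz+4m^2\pi^2$ and $\sqrt{\sinh\varphi(z)}=(-1)^m\sqrt{\sinh\varphi(v)}$.
\item
On $[0,\kappa)$ we have $\Re S=0$ and $\Im S<0$.
On $(0,\kappa)$ the limits from below of $S$ and $1/\sqrt{\sinh\varphi}$ are $-S$ and $i/\sqrt{\sinh\varphi}$.
\item
If $z=a+(2m+1)\pi i$ with $a>0$, then
\begin{equation*}
  S(z)=L(s_0)+2(2m+1)\pi iz+(2m+1)^2\pi^2
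\end{equation*}
and $\sqrt{\sinh\varphi(z)}=(-1)^mi\sqrt{\sinh s_0}$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $4\sinh\frac{z+\varphi}2\sinh\frac{z-\varphi}2=1$, and so $l+l^{-1}=Y^2-Y-4$ with $Y:=2\cosh z$.
This lies in $[-2,2]$ only when $Y\in[-2,-1]\cup[2,3]$, and it equals $\pm2$ only at the four endpoints.
For $\Re z>0$ these conditions describe the slits and the tips, respectively.
This proves (1).

For large $\Re z$ the functions $\varphi-z$ and $\log l-2z$ have period $2\pi i$ and are $O(e^{-\Re z})$.
So $S(z)-z^2$ has period $2\pi i$ and has a limit as $\Re z\to\infty$.
This gives (2).

Near $\kappa$, both $\varphi$ and $\log l$ are odd functions of $\sqrt{z-\kappa}$ with positive leading coefficient.
On $(0,\kappa)$ the function $\log l$ is purely imaginary and does not vanish.
This gives (3).

In (4) we have $\varphi(z)=s_0+(2m+1)\pi i$, which gives the square root.
Both sides of the formula for $S$ have the derivative $\log\bigl(4\sinh^2\frac{a+s_0}2\bigr)+2(2m+1)\pi i$ with respect to $a$, and the right hand side equals $L(s_0)+z^2-a^2$.
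So it is enough to see that $S(a)-L(s_0)\to0$ as $a\to\infty$.
This follows from
\begin{equation}\label{eq:Sreal}
  S(a)=\int_{a-\varphi(a)}^{a+\varphi(a)}\log\Bigl(2\sinh\frac v2\Bigr)dv\qquad(a\ge\kappa),
\end{equation}
which is checked by differentiation.
\end{proof}

The points $n\hbar$ lie on the ray $\{\tau\xi\mid\tau>0\}$.
Define $\tau_j$ by $\Im(\tau_j\xi)=j\pi$, and put $\sigma(\tau):=\Re\bigl(S(\tau\xi)/\xi\bigr)$.
On each interval $(\tau_{2m},\tau_{2m+2})$ with $m\ge0$, Lemma~\ref{lem:S} and \eqref{eq:four} give
\begin{equation}\label{eq:sigma}
\begin{gathered}
  \sigma'(\tau)=\log|l(\tau\xi)|>0,\qquad
  \sigma(\tau)=4m^2\pi^2\alpha+\Re\frac{S(\tau\xi-2m\pi i)}{\xi},
  \\
  \sigma(\tau_{2m+1})=\alpha\bigl(L(s_0)+(2m+1)^2\pi^2\bigr)>4m^2\pi^2\alpha,
\end{gathered}
\end{equation}
where $a=\Re(\tau_{2m+1}\xi)$ in the last formula.

The theorem will be deduced from the next two propositions.

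\begin{prop}\label{prop:mid}
Let $m\ge0$ be an integer.
If $n=N\tau_{2m+1}+O(1)$, then
\begin{equation*}
  Z_n\underset{N\to\infty}{\sim}
  \sqrt{\frac\pi\hbar}\,\frac{e^{S(n\hbar)/\hbar}}{\sqrt{\sinh\varphi(n\hbar)}}.
\end{equation*}
\end{prop}

Call an interval $[\tau',\tau'']\subset[\tau_{2m},\tau_{2m+2}]$ \emph{regular} if $\tau'>0$ and neither $\tau'\xi$ nor $\tau''\xi$ is a tip.
On a regular interval we use the branches that come from its interior, continued analytically a little beyond its ends.

\begin{prop}\label{prop:WKB}
For a regular interval $[\tau',\tau'']$ there are numbers $B_N^\pm$ such that
\begin{gather*}
  Z_n=\frac{\{n\}}{\Delta(q^n)}+X_n^++X_n^-
  +O\left(\frac{1+|X_n^+|+|X_n^-|}{N}\right),
  \\
  X_n^\pm:=B_N^\pm\frac{e^{\pm S(n\hbar)/\hbar}}{\sqrt{\sinh\varphi(n\hbar)}},
\end{gather*}
uniformly for $N\tau'-2\le n\le N\tau''+2$.
Moreover, if $n/N$ stays in any compact subset of $(0,\infty)$, then
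\begin{equation}\label{eq:crude}
  |Z_{n+1}|\le C\bigl(1+|Z_n|+|Z_{n-1}|\bigr).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:off} from Propositions~\ref{prop:mid} and~\ref{prop:WKB}]
On a regular interval we have $X^\pm_{n+1}=\bigl(l^{\pm1}+O(1/N)\bigr)X^\pm_n$ with $l=l(n\hbar)$, and $l-l^{-1}$ is bounded away from zero.
Therefore
\begin{equation}\label{eq:match}
  X_n^\pm=\pm\frac{Z_{n+1}-l^{\mp1}Z_n}{l-l^{-1}}
  +O\left(1+\frac{|Z_n|+|Z_{n+1}|}{N}\right).
\end{equation}

Take a regular interval with $\tau_{2m+1}$ in its interior, and apply \eqref{eq:match} at $n=N\tau_{2m+1}+O(1)$.
By Proposition~\ref{prop:mid} and \eqref{eq:sigma}, $Z_n$ is exponentially large there, and we get $B_N^+\sim\sqrt{\pi/\hbar}$ and $X_n^-=o(X_n^+)$.
Since $\sigma$ increases,
\begin{equation}\label{eq:upperhalf}
  Z_n\sim\sqrt{\frac\pi\hbar}\,\frac{e^{S(n\hbar)/\hbar}}{\sqrt{\sinh\varphi(n\hbar)}}
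\end{equation}
on the whole part of the interval beyond $\tau_{2m+1}$.
By Lemma~\ref{lem:S} and \eqref{eq:sigma}, this proves the theorem when $\Im u\ge\pi$ (take $m=p$) and when $\Im u=0$ (take $m=p-1$).
In these cases the other terms of the theorem are exponentially smaller.

Now let $0<\Im u<\pi$, and take $m=p$.
We know $X_N^+$, and it remains to find $X_N^-$.
Put $u_0:=\Re(\tau_{2p}\xi)$.

Suppose that $p\ge1$ and $u_0<\kappa$.
Then we can use regular intervals on the two sides of $\tau_{2p}$ that both have $\tau_{2p}$ as an end.
For two consecutive $n$ near $N\tau_{2p}$, formula \eqref{eq:upperhalf} holds with the branches from below.
In terms of the branches from above, Lemma~\ref{lem:S}~(2) and (3) turn it into
\begin{equation*}
  Z_n\sim i\sqrt{\frac\pi\hbar}\,e^{8p^2\pi^2/\hbar}
  \frac{e^{-S(n\hbar)/\hbar}}{\sqrt{\sinh\varphi(n\hbar)}}.
\end{equation*}
This is exponentially large, so \eqref{eq:match} gives $B_N^-\sim i\sqrt{\pi/\hbar}\,e^{8p^2\pi^2/\hbar}$.
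After division by $\{N\}=(-1)^p2\sinh(u/2)$, the terms $X_N^\pm$ become the two terms of the theorem.
At least one of them is exponentially large, and it absorbs the bounded term.

Suppose that $p\ge1$ and $u_0\ge\kappa$.
Then $\sigma$ is continuous at $\tau_{2p}$, and $\sigma(1)>\sigma(\tau_{2p})\ge4p^2\pi^2\alpha$.
Use \eqref{eq:upperhalf} at $\tau_{2p}-\varepsilon$ and then \eqref{eq:crude}.
For $n=N(\tau_{2p}+\varepsilon)+O(1)$ we get $Z_n=O\bigl(e^{N(\sigma(\tau_{2p})+C'\varepsilon)}\bigr)$, with $C'$ independent of $\varepsilon$.
On a regular interval that starts at $\tau_{2p}+\varepsilon$ the same bound holds for $X_n^-$ by \eqref{eq:match}, and hence for $X_N^-$.
For small $\varepsilon$ this is $o(X_N^+)$.
The second term of the theorem is negligible as well, because $\Re(S(u)/\xi)>0$.

Finally suppose that $p=0$.
From \eqref{eq:Habiro} we have $|Z_n|\le e^{C'n}$ for $n\le N$.
On a regular interval that starts at $\varepsilon$ we get $X_N^-=O\bigl(e^{N(C'\varepsilon+\sigma(\varepsilon)-\sigma(1))}\bigr)$, which tends to zero if $\varepsilon$ is small.
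\end{proof}

\begin{rem}\label{rem:arcs}
Let $\Gamma_p$ be the set of $\xi$ with $\Re\xi>0$, $0<\Im u<2\pi$ and $\Re(S(u)/\xi)=0$.
It is the set where the two terms of Theorem~\ref{thm:off} have the same exponential size.
By \eqref{eq:sigma} and Lemma~\ref{lem:S}~(3), a ray meets $\Gamma_p$ exactly once if $u_0<\kappa$, and not at all otherwise.
So $\Gamma_p$ is an analytic arc, and it lies in the strip $0<\Im u<\pi$.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop:mid}]
Write $n\hbar=a_N+(2m+1)\pi i$.
Then $a_N=a+O(1/N)$ with $a:=(2m+1)\pi\alpha/\beta$.
Let $\Sigma$ be the function of Lemma~\ref{lem:Sigma} in the appendix, and put $g(w):=\Sigma(a_N+w)/\Sigma(a_N-w)$.
Then
\begin{align}
  g(w+\hbar/2)&=(2\cosh a_N+2\cosh w)\,g(w-\hbar/2),\label{eq:g1}
  \\
  g(w+\pi i)&=4\cos\frac{\pi(w+a_N)}{\hbar}\cos\frac{\pi(w-a_N)}{\hbar}\,g(w-\pi i).\label{eq:g2}
\end{align}
Put $w_k:=(k+1/2)\hbar$.
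By \eqref{eq:g1} we have $b_k=(-1)^k\gamma_0\,g(w_k)$, where $\gamma_0:=\{n\}/g(\hbar/2)\sim(-1)^mi$.
By \eqref{eq:g2} we then have
\begin{equation}\label{eq:gamma}
  b_k=(-1)^k\gamma_j\,g(w_k-2j\pi i)\qquad(0\le j\le m),
\end{equation}
where
\begin{equation*}
  \frac{\gamma_{j+1}}{\gamma_j}
  =2\cosh\frac{2(2m+1)\pi^2}{\hbar}-2\cosh\frac{2(2j+1)\pi^2}{\hbar}.
\end{equation*}
Hence $\gamma_j\sim(-1)^mi\,e^{2j(2m+1)\pi^2/\hbar}$.
The function
\begin{equation*}
  G_j(w):=\gamma_j\,\frac{g(w-2j\pi i)}{\cos(\pi w/\hbar)}
\end{equation*}
has the residue $-\hbar b_k/\pi$ at $w_k$.

We now choose the contours.
Write $w=s+it$ and $z:=w-(2m+1)\pi i$.
For $0\le j\le m$ let $C_j$ be the positively oriented boundary of the rectangle
\begin{equation*}
  -R\le s\le s_0,\qquad\max\{0,(2j-1)\pi\}\le t\le(2j+1)\pi,
\end{equation*}
where $R$ is a large constant.
We make three modifications.
\begin{itemize}
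\item
The part $0\le s\le s_0$ of the top of $C_m$ is replaced with a \emph{cap}.
The cap leaves $z=s_0$ in the direction $i\xi$, goes straight until $\Re z=0$ or $\Im z=\pi$, and then follows the boundary of $\{\Re z\ge0,\ \Im z\le\pi\}$ to $z=0$.
\item
Where a horizontal side passes through a point of $\pm a+\pi i+2\pi i\Z$, it makes a detour into its rectangle along a semicircle of small fixed radius.
\item
Where a common side of two rectangles crosses the ray, it is moved by $O(1/N)$ so that it crosses at a point of $\hbar\Z$.
\end{itemize}
The only poles of $G_j$ inside $C_j$ are points $w_k$, and each of $w_0,\dots,w_{n-1}$ is enclosed exactly once.
Thus
\begin{equation}\label{eq:contour}
  Z_n=\frac{i}{2\hbar}\sum_{j=0}^m\int_{C_j}G_j(w)\,dw.
\end{equation}

For $|\Im w|\le\pi$ put $W(w):=\int_{a-w}^{a+w}\log\bigl(2\cosh\frac v2\bigr)dv$.
In the open strip $W'(w)=\log(2\cosh a+2\cosh w)$ with $|\Im W'|<\pi$.
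On the boundary we have
\begin{equation}\label{eq:edge}
  W(s\pm\pi i)=L(s)\pm\pi i\max\{a,|s|\}.
\end{equation}
Indeed $W(\pi i)=\pi ia$, and $\Im W'(s+\pi i)$ equals $-\pi$, $0$ and $\pi$ for $s<-a$, $|s|<a$ and $s>a$, respectively.
By Lemma~\ref{lem:Sigma}, on $C_j$ outside the cap we have $G_j=O(e^{N\Phi_j})$, where
\begin{equation*}
  \Phi_j(w):=2j\pi a\beta+\Re\frac{W(w-2j\pi i)}{\xi}-\pi|\alpha t-\beta s|.
\end{equation*}
At $z=s_0$ the function $\Phi_m$ has the value
\begin{equation*}
  \Phi_*:=\alpha L(s_0)+(2m+1)\pi a\beta=\sigma(\tau_{2m+1})>0 .
\end{equation*}
We claim that the exponent is smaller than $\Phi_*$ at all other points of the contours.
By continuity we may ignore the small detours.
Note that $\pi a\beta\ge\pi^2\alpha>4\alpha$.

On a horizontal side of height $(2d+1)\pi$ we have $|\alpha t-\beta s|=\beta|s-s'|$ with $0<s'\le a$, and $\max\{a,|s|\}\le a+|s-s'|$.
If $d<m$, then \eqref{eq:edge} and \eqref{eq:four} give, for both $j=d$ and $j=d+1$,
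\begin{equation*}
  \Phi_j\le\alpha L(s)+(2d+1)\pi a\beta\le\Phi_*+4\alpha-2\pi a\beta<\Phi_* .
\end{equation*}
On the top of $C_m$ we have $s\le0$ and $s'=a$, and so
\begin{equation}\label{eq:top}
  \Phi_m\le\alpha L(s)+2m\pi a\beta\le\Phi_*+4\alpha-\pi a\beta<\Phi_* .
\end{equation}

On the right sides we have $|2\cosh a+2\cosh w|\ge4\sinh\frac{s_0+a}2\sinh\frac{s_0-a}2=1$.
Hence
\begin{equation*}
  \frac{\partial\Phi_j}{\partial t}=\beta\Re W'+\alpha(\pi-\Im W')>0,
\end{equation*}
and $\Phi_j$ is largest at the upper corner.
On the left sides $\Phi_j=-\alpha R^2/2+O(R)$, which is negative for large $R$.
On the bottom of $C_0$ the function $\Phi_0=\alpha W(s)-\pi\beta|s|$ is at most $0$ for $s\le0$ and is convex on $[0,s_0]$.
So it is smaller than $\Phi_*$ there too.

It remains to treat the cap.
By \eqref{eq:g2},
\begin{equation*}
  G_m=4(-1)^n\gamma_m\cos\frac{\pi(z+a_N)}{\hbar}\,g(z-\pi i).
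\end{equation*}
On the cap $\Im\bigl((z+a)/\xi\bigr)\le\pi\alpha-a\beta\le0$, so the cosine is $O\bigl(e^{\pi i(z+a)/\hbar}\bigr)$.
Therefore the exponent is
\begin{equation*}
  (2m+1)\pi a\beta+\Re\frac{F(z)}{\xi},\qquad F(z):=W(z-\pi i)+\pi iz .
\end{equation*}
It agrees with $\Phi_m$ at both ends of the cap.
Its derivative in the direction $i\xi$ is $-\Im F'<0$.
On the line $\Im z=\pi$ both $\Re F'$ and $\Im F'$ are positive, so it decreases to the left.
On the segment $z=iy$, $0\le y\le\pi$, its derivative is $\beta\log(2\cosh a-2\cos y)-\pi\alpha$, so it is convex.
Together with \eqref{eq:top} at $z=0$, this proves the claim.

Only a neighborhood of $z=s_0$ now matters in \eqref{eq:contour}.
There
\begin{equation*}
  G_m\sim2(-1)^mi\,e^{(2m+1)^2\pi^2/\hbar}\,e^{F_N(z)/\hbar}
\end{equation*}
uniformly, where $F_N$ is $F$ with $a$ replaced by $a_N$.
By \eqref{eq:edge} we have $F=L$ on $(a,\infty)$, so that $F'(s_0)=0$ and $F''(s_0)=2\sinh s_0$.
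The contour arrives in the direction $i$ and leaves in the direction $i\xi$.
Both make an angle less than $\pi/4$ with the direction $i\sqrt\xi$ of steepest descent.
Since $(F_N-F)/\hbar$ is holomorphic and bounded near $s_0$, Laplace's method gives
\begin{equation*}
  Z_n\sim-(-1)^mi\sqrt{\frac{\pi}{\hbar\sinh s_0}}\,
  \exp\frac{F_N(s_0)+(2m+1)^2\pi^2}{\hbar}.
\end{equation*}
Up to $O(N^{-2})$, the number $F_N(s_0)$ is the critical value of $F_N$.
That value is the analytic continuation to $a_N$ of the function $a\mapsto L(s_0)$.
So the proposition follows from Lemma~\ref{lem:S}~(4).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:WKB}]
Put $x:=q^n$, $c_{n,k}:=\prod_{j=n-k}^{n+k-1}\{j\}$, and $U_n^\pm:=\sum_{k\ge0}q^{\pm k/2}c_{n,k}$.
Then
\begin{equation}\label{eq:ZU}
  Z_n=q^{n/2}U_n^+-q^{-n/2}U_n^-,\qquad
  Z_{n-1}=q^{(n-1)/2}U_n^--q^{-(n-1)/2}U_n^+ .
\end{equation}
We also have
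\begin{equation*}
  q^{(k+1)/2}(c_{n+1,k+1}+x\,c_{n,k+1})=x^{1/2}(x-x^{-1})\{n+k\}c_{n,k}.
\end{equation*}
Summing over $k\ge0$ gives $U_{n+1}^++xU_n^+=1+x+x^{1/2}(x-x^{-1})Z_n$.
We combine this with the identity obtained from it by inverting $q$.
The column vector $U_n:=(U_n^+,U_n^-)$ then satisfies
\begin{equation}\label{eq:rec}
  U_{n+1}=
  \begin{pmatrix}x^2-x-1&x^{-1}-x\\x-x^{-1}&x^{-2}-x^{-1}-1\end{pmatrix}U_n
  +\begin{pmatrix}1+x\\1+x^{-1}\end{pmatrix}.
\end{equation}
The system \eqref{eq:ZU} has determinant $\{2n-1\}$, so \eqref{eq:crude} follows.

Put $x=e^z$.
The affine map in \eqref{eq:rec} fixes $(1,1)/\Delta(x)$, and its linear part has the eigenvectors
\begin{equation*}
  v_\pm(z):=\frac{(e^{\pm\varphi/2},e^{\mp\varphi/2})}{\sqrt{2\sinh\varphi}}
\end{equation*}
with eigenvalues $l^{\pm1}$.
For the quadratic form $y_1^2-y_2^2$ these vectors are orthogonal and have the constant values $\pm1$.
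So $v_\pm'$ is a multiple of $v_\mp$.
Write
\begin{equation*}
  U_n=\frac{(1,1)}{\Delta(q^n)}+f_n^+v_+(n\hbar)+f_n^-v_-(n\hbar),
\end{equation*}
and put $f_n:=(f_n^+,f_n^-,1)$.
Then $f_{n+1}=\bigl(D+\hbar P+O(N^{-2})\bigr)f_n$, where $D:=\operatorname{diag}(l,l^{-1},1)$ and $P$ are analytic in $z=n\hbar$.
The diagonal and the last row of $P$ vanish.

On a regular interval the diagonal entries of $D$ are distinct.
So there is an analytic matrix $Q$, with vanishing last row, such that $QD-DQ=P$.
Put $f_n=\bigl(1+\hbar Q(n\hbar)\bigr)d_n$ with $d_n=(d_n^+,d_n^-,1)$.
We obtain
\begin{equation*}
  d_{n+1}^\pm=l(n\hbar)^{\pm1}d_n^\pm+e_n^\pm,\qquad
  |e_n^\pm|\le CN^{-2}\bigl(1+|d_n^+|+|d_n^-|\bigr).
\end{equation*}

Let $n_0\le n\le n_1$ be our range, and put $\Pi_n:=\prod_{j=n_0}^{n-1}l(j\hbar)$.
We solve the first equation backward and the second one forward:
\begin{equation*}
  d_n^+=A^+\Pi_n-\sum_{j=n}^{n_1-1}\frac{\Pi_n}{\Pi_{j+1}}e_j^+,\qquad
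  d_n^-=\frac{A^-}{\Pi_n}+\sum_{j=n_0}^{n-1}\frac{\Pi_{j+1}}{\Pi_n}e_j^-,
\end{equation*}
where $A^+:=d_{n_1}^+/\Pi_{n_1}$ and $A^-:=d_{n_0}^-$.
Put $M_n:=1+|A^+\Pi_n|+|A^-/\Pi_n|$, and let $K$ be the maximum of $(1+|d_n^+|+|d_n^-|)/M_n$.
We have $|l(j\hbar)|\ge1$ except for boundedly many $j$.
Hence $|\Pi_n/\Pi_j|M_j=O(M_n)$ for $j\ge n$, and $|\Pi_j/\Pi_n|M_j=O(M_n)$ for $j\le n$.
So both sums are $O(KM_n/N)$.
This shows that $K\le1+O(K/N)$.
Thus $K$ is bounded, and $f_n^\pm=A^\pm\Pi_n^{\pm1}+O(M_n/N)$.

By the midpoint rule, $\Pi_n$ equals $l(n\hbar)^{-1/2}e^{S(n\hbar)/\hbar}\bigl(1+O(1/N)\bigr)$ times a factor independent of $n$.
The first linear form in \eqref{eq:ZU} takes the value $l^{\pm1/2}/\sqrt{2\sinh\varphi}$ on $v_\pm$.
The powers of $l$ cancel, and we get the required formula.
\end{proof}

\section{Purely imaginary parameters}
Next we prove Theorem~\ref{thm:axis}.

Put $h:=2\pi r/N$, $\hbar:=ih$, $n:=N$, $t_k:=(k+1/2)h$ and $w_k:=it_k$.
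In \eqref{eq:Habiro} we now have $b_k=(2\cos\theta-2\cos kh)b_{k-1}$.
The function
\begin{equation*}
  \Lambda(t):=\int_0^t\log|2\cos\theta-2\cos v|\,dv
  =\int_{\theta-t}^{\theta+t}\log\Bigl|2\sin\frac v2\Bigr|\,dv
\end{equation*}
is odd and has period $2\pi$.
It increases on $[\psi,2\pi-\psi]$ and decreases on $[2\pi-\psi,2\pi-\theta]$.
Moreover
\begin{equation}\label{eq:Lambda}
  \Lambda(2\pi-\psi)=-\Lambda(\psi)=V(\theta).
\end{equation}
Indeed both $-\Lambda(\psi)$ and $V(\theta)$ vanish at $\theta=2\pi/3$, and both have the derivative $-\log\bigl(4\sin^2\frac{\theta+\psi}2\bigr)=-\arccosh(1+\cos\theta-\cos2\theta)$.

Call a quantity \emph{negligible} if it is $O(e^{(V(\theta)-\delta)/h})$ for some $\delta>0$.
Fix $\eta$ with $0<\eta<\min\{\theta,\psi-\theta\}$ such that $\Lambda<V(\theta)$ on $[-\theta-\eta,-\theta+\eta]$.
Since $b_k=0$ for $k\ge N$, we may sum over $0<t_k<2m\pi+\psi$.
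We divide this range into the following blocks:
\begin{enumerate}
\item[(a)] $|t_k-(2j\pi-\theta)|<\eta$, for $1\le j\le m$;
\item[(b)] $\max\{0,2j\pi-\theta+\eta\}<t_k<2j\pi+\psi$, for $0\le j\le m$;
\item[(c)] $2j\pi+\psi<t_k<2(j+1)\pi-\theta-\eta$, for $0\le j<m$.
\end{enumerate}
The ends of the blocks are moved by $O(1/N)$ so that they lie in $h\Z$.

Put $a:=(\pi-\theta)i$, and
\begin{equation*}
  g(w):=\frac{\Sigma(a+w)}{\Sigma(a-w)},\qquad
  \tilde g(w):=\frac{\Sigma(a+w-2\pi i)}{\Sigma(a-w)}.
\end{equation*}
Then $g(w)=2\cos\bigl(\pi(w-i\theta)/\hbar\bigr)\tilde g(w)$, and $g$ is holomorphic for $\Im w>-\theta$.
Write $w=s+it$.
By Lemma~\ref{lem:Sigma} we have $g\sim e^{W/\hbar}$ for $|t|<\theta$ and $\tilde g\sim e^{\tilde W/\hbar}$ for $\theta<t<2\pi-\theta$, where
\begin{equation*}
  W'=\log(2\cosh w-2\cos\theta),\qquad\tilde W'=\log(2\cos\theta-2\cosh w)
\end{equation*}
with principal logarithms.
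Both $W$ and $\tilde W$ equal $i\Lambda(t)$ on the imaginary axis.
Both asymptotic formulas remain valid near the line $t=\theta$ when $s\ne0$.

Equations \eqref{eq:g1} and \eqref{eq:g2} hold with $a$ in place of $a_N$.
So in the $j$th blocks of types (b) and (c) we have $b_k=(-1)^k\gamma_j\,g(w_k-2j\pi i)$, where $|\gamma_0|\to1$ and
\begin{equation}\label{eq:gamma2}
  \gamma_{j+1}=4\sin\frac{\pi(2j\pi+\theta)}{h}\sin\frac{\pi(2(j+1)\pi-\theta)}{h}\,\gamma_j .
\end{equation}
In particular the numbers $\gamma_j$ are bounded.

\begin{lem}\label{lem:negligible}
The sums over the blocks \textup{(a)} and \textup{(b)} are negligible.
\end{lem}
\begin{proof}
Replacing $\log|2\cos\theta-2\cos v|$ with continuous majorants, we see that $|b_k|\le e^{(\Lambda(t_k)+o(1))/h}$.
This settles (a).

The sum over the $j$th block of type (b) is $i\gamma_j/(2\hbar)$ times the integral of $g(w)/\cos\bigl(\pi(w+2j\pi i)/\hbar\bigr)$ around the rectangle $|s|\le2$, $t'\le t\le\psi$.
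Here $t'=-\theta+\eta$ if $j\ge1$, and $t'=0$ if $j=0$.
The integrand is $O(e^{\Phi/h})$, where $\Phi:=\Im W-\pi|s|$ for $t\le\theta$ and $\Phi:=\Im\tilde W$ for $t\ge\theta$.
The two definitions agree at $t=\theta$ by the relation between $g$ and $\tilde g$.

On the bottom $\Phi\le\Lambda(t')<V(\theta)$, because $|\Im W'|<\pi$.
On the top $\partial\Phi/\partial s=\Im\tilde W'$ has the sign of $-\sinh s\sin\psi$, so that $\Phi\le\Lambda(\psi)<0$.
On the vertical sides $\partial\Phi/\partial t=\log|2\cosh w-2\cos\theta|>0$, so that $\Phi<0$ there too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axis}]
In the $j$th block of type (c) we have $b_k=\delta_j\,\tilde g(w_k-2j\pi i)$, where by \eqref{eq:gamma2}
\begin{equation*}
  \delta_j:=2\gamma_j\sin\frac{\pi(2j\pi+\theta)}{h}
  =(-1)^j\gamma_0\prod_{d=-j}^{j}2\sin\frac{\pi(\theta+2d\pi)}{h}.
\end{equation*}
We have $2\pi/h=N/r$ and $\theta/h=\pm(N-mN/r)$.
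So the product equals $\prod_{d=m-j}^{m+j}2\sin(d\pi N/r)$, up to a sign that does not depend on $j$.
By \eqref{eq:Habiro},
\begin{equation}\label{eq:delta}
  \sum_{j=0}^{m-1}\delta_j=\pm2\gamma_0\sin(m\pi N/r)\,J_m\bigl(e^{2\pi iN/r}\bigr).
\end{equation}

Put $I_N:=h^{-1}\int_\psi^{2\pi-\theta-\eta}\tilde g(it)\,dt$.
We compare the sum of $\tilde g(w_k-2j\pi i)$ over the block with $I_N$ by the Abel--Plana formula.
The difference is a sum of integrals along the boundary of the rectangle $|s|\le1$, $\psi\le t\le2\pi-\theta-\eta$, with integrands $O\bigl(h^{-1}|\tilde g|e^{-2\pi|s|/h}\bigr)$.
Since $|\Im\tilde W'|<\pi$, these are $O\bigl(h^{-1}e^{(\Lambda(t)-\pi|s|)/h}\bigr)$.
So the difference is negligible, as is the effect of moving the ends of the block.

By Lemma~\ref{lem:negligible}, $Z_N$ equals $I_N\sum_j\delta_j$ plus a negligible quantity.
From \eqref{eq:Lambda}, $\Lambda''(2\pi-\psi)=-2\sin\psi$ and Laplace's method we get
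\begin{equation*}
  I_N\sim\sqrt{\frac{\pi}{h\sin\psi}}\,e^{V(\theta)/h}.
\end{equation*}
The theorem now follows from \eqref{eq:delta} and $|\{N\}|=2\sin(\theta/2)$.
\end{proof}

\section{Growth rates and zeros}
We now combine the two asymptotic formulas.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The functions $H_N(\xi):=N^{-1}\log|J_N(e^{\xi/N})|$ are subharmonic on $\C$, and by \eqref{eq:Habiro} they are locally uniformly bounded above.
By Theorem~\ref{thm:off} they converge to $H$ at all points of the open first quadrant other than the tips and the points of the arcs $\Gamma_p$ of Remark~\ref{rem:arcs}.
So they converge to $H$ almost everywhere on $\C$.

The function $H$ is continuous.
Across the lines $\Im\xi=2p\pi$ this follows from \eqref{eq:sigma} and Lemma~\ref{lem:S}~(2) and (3).
Near the origin $H=0$, because there $|b_k|\le|b_{k-1}|/2$ and so $J_N(e^{\xi/N})$ is bounded.

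We use the following compactness theorem \cite[Theorem~4.1.9]{Ho}.
A sequence of subharmonic functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence that converges in $L^1_{\mathrm{loc}}$ to a subharmonic function.
That function is an upper bound for the upper limit of the subsequence at every point.
In our case every such limit equals $H$.
Therefore $H_N\to H$ in $L^1_{\mathrm{loc}}$, and $\limsup H_N\le H$ everywhere.
Applying the Laplacian gives the statement about the zeros.

To prove \eqref{eq:rate}, it remains to show that $\limsup H_N(\xi)\ge H(\xi)$ at the remaining points where $H(\xi)>0$.
There are four kinds.

If $\xi\in\Gamma_p$ with $p\ge1$, write $S(u)/\xi=iy$ with $y$ real.
The sequence $e^{2iNy}$ cannot converge to $-i$.
So the two terms of Theorem~\ref{thm:off} do not cancel along some subsequence.

If $\xi>\kappa$ is real, all the terms of \eqref{eq:Habiro} are non-negative.
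By \eqref{eq:Sreal}, the term with $k\hbar$ nearest to $\varphi(\xi)$ has the growth rate $S(\xi)/\xi$, as in \cite{M1}.

If $\xi=\kappa+2p\pi i$ with $p\ge1$, we quote \cite{M5}.
It is shown there that $J_N(e^{\xi/N})$ is asymptotic to a non-zero constant times $J_p(e^{4\pi^2N/\xi})\,N^{2/3}e^{2\pi i\kappa N/\xi}$.
Since $J_p$ has degree $p(p-1)$ and $\Re(2\pi i\kappa/\xi)=\Re(4p\pi^2/\xi)$, the growth rate is $H(\xi)$.

Finally let $\xi=2\pi ir$ with $r>0$.
By Lemma~\ref{lem:S}~(4), $\Im S(\pi i)=0$.
The derivative of $\Im S(iv)$ is $\log|l(iv)|$, which equals $\arccosh(1+\cos v-\cos2v)$ if $\cos v\ge-1/2$, and $0$ otherwise.
Hence, if $m$ is an integer nearest to $r$,
\begin{equation*}
  H(2\pi ir)=
  \begin{cases}
    0&\text{if $m=0$},\\
    V\bigl(2\pi|r-m|\bigr)/(2\pi r)&\text{if $m\ge1$}.
  \end{cases}
\end{equation*}
So we may assume that $m\ge1$ and $|r-m|<1/3$.
If $r=m$, then $J_N(e^{\xi/N})=\sum_k\prod_{j=1}^k4\sin^2(jm\pi/N)$, and the term with $k$ nearest to $5N/(6m)$ has the required growth rate.
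Otherwise, by Theorem~\ref{thm:axis}, we have to show that $(\omega^m-1)J_m(\omega)$ does not tend to zero, where $\omega:=e^{2\pi iN/r}$.
For irrational $r$ this holds because the points $\omega$ are dense in the circle.
If $r=c/d$ in lowest terms, then $c>m$, and so some power $\ell^e$ of a prime divides $c$ but not $m$.
For infinitely many $N$ the number $\omega$ is a given root of unity of order $\ell^e$.
Then $\omega^m\ne1$.
Also $J_m(\omega)\ne0$, because $J_m(\omega)\equiv J_m(1)=1$ modulo the prime $1-\omega$ of $\Z[\omega]$.
This completes the proof of \eqref{eq:rate}.

We turn to the Mahler measure $M(J_N)$.
Since the coefficients are integers, $\log M(J_N)$ is at least the sum of $\log|q|$ over the zeros $q$ with $|q|>1$.
A zero $q=e^{\xi/N}$ contributes $\Re\xi/N$.
With $\mu:=\nabla^2H/(2\pi)$ we therefore have
\begin{equation*}
  \liminf_{N\to\infty}\log M(J_N)\ge\int_{\Re\xi>0}\Re\xi\,d\mu .
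\end{equation*}
By Lemma~\ref{lem:S}~(3) and (4), $\Im S$ changes sign in the half-strip $\Re u>0$, $0<\Im u<\pi$.
Take a closed disk $B$ in this half-strip centered at a zero of $\Im S$.
The subharmonic function $|\Im S|$ is not harmonic in the interior of $B$.
As $p\to\infty$,
\begin{equation*}
  2p\pi\left|\Re\frac{S(u)}{u+2p\pi i}\right|\longrightarrow|\Im S(u)|
\end{equation*}
uniformly on $B$.
So $\mu(B+2p\pi i)\ge c_0/p$ for some $c_0>0$ and all large $p$, and the integral diverges.
\end{proof}

\begin{rem}
We justify the last item of Remark~\ref{rem:intro}.
The function $\sin(m\pi y)J_m(e^{2\pi iy})$ has finitely many real zeros modulo $1$.
By the Borel--Cantelli lemma, for almost every $r$ the distance from $N/r$ to these zeros is at least $N^{-2}$ for all large $N$.
Then the limit exists by Theorem~\ref{thm:axis}.
It does not exist if $N/r$ lies within $e^{-N}$ of an integer for infinitely many $N$.
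This condition defines a dense $G_\delta$ set that contains the rational numbers.
\end{rem}

\appendix
\section{}
We collect the properties of L.~Faddeev's quantum dilogarithm \cite{F} that were used above, in a convenient normalization.

\begin{lem}\label{lem:Sigma}
Let $\Im\xi>0$ and $\hbar=\xi/N$ with $N$ large.
There is a meromorphic function $\Sigma$ on $\C$ such that
\begin{equation*}
  \Sigma\Bigl(z+\frac\hbar2\Bigr)=2\cosh\frac z2\;\Sigma\Bigl(z-\frac\hbar2\Bigr),
  \qquad
  \Sigma(z+\pi i)=2\cos\frac{\pi z}{\hbar}\;\Sigma(z-\pi i).
\end{equation*}
Its zeros are the points $(2j+1)\pi i+(k+1/2)\hbar$ with integers $j,k\ge0$, and its poles are their negatives.
Moreover
\begin{equation*}
  \Sigma(z)=\exp\left(\frac1\hbar\int_0^z\log\Bigl(2\cosh\frac v2\Bigr)dv+O(1/N)\right)
\end{equation*}
uniformly in a neighborhood of each point $z\ne\pm\pi i$ with $|\Im z|\le\pi$.
Here the integral is continued analytically from the open strip.
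\end{lem}
\begin{proof}
Write $\hbar=ih$, so that $\Re h>0$.
Let $C$ be the real line with a small detour above the origin.
For $|\Im z|<\pi+\Re h/2$ put
\begin{equation*}
  \Sigma(z):=\exp\left(\frac{3z^2+\pi^2}{12\hbar}
  +\int_C\frac{e^{izy}\,dy}{4y\sinh(\pi y)\sinh(hy/2)}\right).
\end{equation*}
The residue theorem and analytic continuation give
\begin{equation*}
  \int_C\frac{e^{izy}\,dy}{2y\sinh(\lambda y/2)}=-\log\bigl(1+e^{-2\pi z/\lambda}\bigr)
  \qquad\bigl(|\Im z|<\Re\lambda/2\bigr).
\end{equation*}
Taking $\lambda=2\pi$ and $\lambda=h$ we get the two functional equations.
The first one extends $\Sigma$ to $\C$ and locates its zeros and poles.

On $C$ we have $1/\sinh(hy/2)=2/(hy)+O(|hy|)$.
So, locally uniformly for $|\Im z|<\pi$, the integral in the definition of $\Sigma$ equals $\operatorname{Li}_2(-e^{-z})/\hbar+O(1/N)$.
The function $z^2/4+\pi^2/12+\operatorname{Li}_2(-e^{-z})$ vanishes at $0$ and has the derivative $\log(2\cosh(z/2))$.
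This proves the asymptotic formula in the open strip.
A neighborhood of a boundary point other than $\pm\pi i$ is reached from a compact subset of the strip in $O(N)$ steps $\pm\hbar$ that stay away from the zeros of $\cosh(z/2)$.
The first functional equation and the midpoint rule carry the formula along these steps, with a total error $O(1/N)$.
\end{proof}

\end{document}
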